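# A short proof of the Lubetzky–Sly cutoff criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Sly bounded the mixing window of Glauber dynamics for the ferromagnetic Ising model, on any graph and with any fields, in terms of local log-Sobolev constants and the growth of balls. We give a short, elementary proof of their theorem, with a better bound that holds from every initial state. The main step is that if the last $s$ units of time forget each site with high probability, then $P_s(X_t,A)$ has small variance for every event $A$. This takes one application of Cauchy–Schwarz.

## 1. Introduction

### Setting

Let $G=(V,E)$ be a connected graph with $n$ vertices and maximal degree $\Delta\ge2$. Let $B_v(r)$ be the subgraph induced on the ball of radius $r$ around $v$. The ferromagnetic Ising measure on $\{\pm1\}^V$ is
$$\pi(x)\propto\exp\Big(\sum_{uv\in E}\beta_{uv}x(u)x(v)+\sum_{v\in V}h_vx(v)\Big),\qquad \beta_{uv}\ge0,\quad h_v\in\mathbb R .$$
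Write $x^v$ for $x$ with the spin at $v$ flipped. The Glauber dynamics jumps from $x$ to $x^v$ at rate
$$c_v(x)=\frac{\pi(x^v)}{\pi(x)+\pi(x^v)}\ \ \text{(heat-bath)}\qquad\text{or}\qquad c_v(x)=1\wedge\frac{\pi(x^v)}{\pi(x)}\ \ \text{(Metropolis)}.$$
We treat both. Let $P_t$ be the semigroup and $\|\cdot\|$ the total-variation distance, and set
$$d_x(t)=\|P_t(x,\cdot)-\pi\|,\qquad t_x(\varepsilon)=\min\{t\ge 0:d_x(t)\le\varepsilon\}.$$
Put $d(t)=\max_xd_x(t)$ and $t_{\rm mix}(\varepsilon)=\max_xt_x(\varepsilon)$.

The *free dynamics* on a subgraph $H$ keeps the fields and interactions inside $H$ and discards the rest. Its log-Sobolev constant $\alpha(H)$ is the largest $\alpha$ such that $\alpha\operatorname{Ent}(f^2)\le\mathcal E(f,f)$ for all $f$. Here, in terms of its stationary law $\pi_H$ and its rates $c^H_v$,
$$\operatorname{Ent}(f)=\pi_H\Big(f\log\frac f{\pi_H f}\Big),\qquad \mathcal E(f,g)=\frac12\sum_{x,v}\pi_H(x)c^H_v(x)\big(f(x^v)-f(x)\big)\big(g(x^v)-g(x)\big).$$

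### Previous results

**Theorem A** (Lubetzky–Sly [6, Theorem 1]). *Let*
$$\hat\alpha=\min\{\alpha(H):H\subset G,\ \operatorname{diam}H\le\log^2n\},\qquad r=\lfloor10\Delta\hat\alpha^{-1}\log n\rfloor,\qquad\rho=\max_v|B_v(r)|.$$
*For any $\varepsilon>0$ and large enough $n$,*
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le16\,\Delta\,\hat\alpha^{-2}\log\rho .$$
*In particular, along any sequence with $\Delta/\hat\alpha=O(1)$ and $\rho=n^{o(1)}$ there is cutoff, as $t_{\rm mix}(1/e)\gtrsim\log n$.*

The phrase "large enough $n$" needs a comment. The original proof uses
$$\alpha(B_v(r))\ge\hat\alpha\quad\text{for all }v\tag{$*$}$$
(see the proof of [6, Lemma 4.7]). This holds by definition once $\log n\ge20\Delta/\hat\alpha$, so it is automatic in the cutoff assertion. We read "large enough $n$" as including $(*)$. Some such reading is necessary: the appendix shows that the inequality can fail if $\hat\alpha$ is allowed to decay arbitrarily fast with $n$.

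The proof in [6] extends the method of [5] and has four main parts:

1. The update support is shown to split into small, well-separated clusters.
2. The dynamics on these clusters is compared with a product chain.
3. An $L^1$-to-$L^2$ reduction for product chains is derived from the Berry–Esseen theorem.
4. A greedy selection of clusters matches the resulting upper and lower bounds.

I know of no other proof of Theorem A. Later methods give bounded windows under different hypotheses. Information percolation covers the Ising model on tori up to criticality [7] and on bounded-degree graphs at sufficiently high temperature [8]. It also covers the Potts model on tori at sufficiently high temperature [12].

The simplest approach I know is that of Pedrotti and Salez [11], who bound the window assuming a Poincaré inequality for the non-equilibrium laws $P_t(x,\cdot)$. For the Ising model they obtain that inequality from a curvature bound, which requires small interactions (see also [10]). Theorem A assumes only equilibrium inequalities on small subgraphs.

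### What is new

**Theorem 1.** *Let $0<\alpha\le1$, $r=\lfloor10\Delta\alpha^{-1}\log n\rfloor$ and $\rho=\max_v|B_v(r)|$. Assume that $\alpha(B_v(r))\ge\alpha$ for all $v$.*

*(i) For every $\varepsilon\in(0,\frac12)$ there is $n_0$, depending only on $\varepsilon$, such that for $n\ge n_0$ and every initial state $x$,*
$$t_x(\varepsilon)-t_x(1-\varepsilon)\le\frac3{2\alpha}\log\frac\rho\alpha .$$

*(ii) If $\rho\le n^{1/5}$ and $n$ exceeds an absolute constant, then $t_{\rm mix}(1/e)\ge\frac18\log n$.*

**Theorem 1 implies Theorem A.** Take $\alpha=\hat\alpha$. We have $\hat\alpha\le1$, because a single site has spectral gap at most $2$ and a log-Sobolev constant is at most half the gap. Since $\log(1/\alpha)\le\alpha^{-1}-1$ and $\log\rho\ge1$, maximizing over $x$ in (i) gives
$$t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon)\le\tfrac32\,\hat\alpha^{-2}\log\rho .$$
For $\varepsilon\ge\frac12$ this is trivial. If $\Delta/\hat\alpha=O(1)$ and $\rho=n^{o(1)}$, the right side is $o(\log n)$, and (ii) gives cutoff.

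The main contribution is the proof, which occupies Sections 2–4. It uses none of the four parts listed above, and the only result it quotes is Pinsker's inequality. Section 5 is a complement, not needed for Theorem 1, in which the same idea gives a bounded window for general spin systems.

**Credits.** The local dynamics of Section 3, its two estimates, and the idea of tracking the sites that the last updates remember come from [5, 6]. Combining the overlap of two measures with a variance bound is an idea of Pedrotti and Salez [11]. Lemma 3 is a form of the variance drop lemma of Madiman and Barron [9], which goes back to Hoeffding [3]. It is dual to an inequality of Galicza and Pete [2]. We prove all of these ingredients below. The new step is Lemma 5, which applies Lemma 3 to the randomness driving the dynamics.

## 2. Two variance inequalities

**Lemma 2.** *For probability measures $\mu,\nu$ on a finite set and any real function $g$,*
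$$\big(1-\|\mu-\nu\|\big)\,(\mu g-\nu g)^2\le2\operatorname{Var}_\mu g+2\operatorname{Var}_\nu g .$$

*Proof.* Integrate the pointwise inequality $(\mu g-\nu g)^2\le2(g-\mu g)^2+2(g-\nu g)^2$ against the measure $\mu\wedge\nu$, whose total mass is $1-\|\mu-\nu\|$. ∎

**Lemma 3.** *Let $\omega=(\omega_u)_{u\in V}$ have independent coordinates, let $\omega'$ be independent of $\omega$, and let $F=F(\omega,\omega')\in[0,1]$. Suppose that for each $\omega'$, the function $F(\cdot,\omega')$ depends only on the coordinates in a set $S=S(\omega')\subset V$. If $\mathbb P(u\in S)\le\delta$ for all $u$, then*
$$\operatorname{Var}\big(\mathbb E[F\mid\omega]\big)\le\delta/4 .$$

*Proof.* Order $V$, and let $D_u=\mathbb E[F\mid\omega_{\le u}]-\mathbb E[F\mid\omega_{<u}]$. These are centered, orthogonal functions of $\omega$, and the variance in question is
$$Q=\sum_u\mathbb E[D_u^2]=\sum_u\mathbb E[FD_u].$$
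Integrating $D_u$ over $\omega_u$ alone gives $0$. Hence $\mathbb E[FD_u\mid\omega']=0$ when $u\notin S$, and so $Q=\mathbb E[FZ]$ with $Z=\sum_{u\in S}D_u$. Since $S$ is independent of $\omega$,
$$\mathbb EZ=0,\qquad\mathbb E[Z^2]=\sum_u\mathbb P(u\in S)\,\mathbb E[D_u^2]\le\delta Q .$$
By Cauchy–Schwarz, $Q^2\le\operatorname{Var}(F)\,\mathbb E[Z^2]\le\delta Q/4$. ∎

## 3. The local dynamics

Assume the hypotheses of Theorem 1. Give each site $v$ two independent rate-one Poisson clocks, "up" and "down". Each ring carries an independent uniform mark $U\in[0,1]$. At an up ring, a minus spin at $v$ flips if $U\le c_v(x)$, where $x$ is the current state. At a down ring, a plus spin flips if $U\le c_v(x)$. Let $\omega_v$ denote the clocks and marks at $v$.

This constructs the dynamics $X_t^x$ from all initial states $x$ at once. Since $\beta_{uv}\ge0$, each ring preserves the coordinatewise order.

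Let $Y_t^x(v)$ be the spin at $v$ at time $t$ in the free dynamics on $B_v(r)$, started from the restriction of $x$ and driven by the same $\omega$. As $v$ varies, this defines a configuration $Y_t^x\in\{\pm1\}^V$. By construction,
$$Y_t^x(v)\text{ depends on }\omega\text{ only through }(\omega_u)_{u\in B_v(r)}.\tag{1}$$
Call $v$ *undecided at time $t$* if the map $x\mapsto Y_t^x(v)$ is not constant. Put
$$T=\alpha^{-1}\log n,\qquad p(t)=\sqrt{2\rho/\alpha}\;e^{-2\alpha t}.$$

**Lemma 4.** *(a) For all $x$ and $t\le T$, we have $\mathbb P(X_t^x\ne Y_t^x)\le n^{-11}$.*

*(b) For all $v$ and $t\ge0$, we have $\mathbb P(v\text{ is undecided at time }t)\le p(t)$.*

*Proof.* (a) Fix $v$, and suppose that the dynamics on $G$ and on $B_v(r)$ disagree at $v$ by time $T$. The first disagreement at any site $u$ occurs at a ring of $u$. If $\operatorname{dist}(u,v)<r$, then $u$ has the same update rule in both dynamics, so some neighbor of $u$ must have disagreed earlier.

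Tracing back from $v$, we find a path $v=u_0,\dots,u_r$ whose sites ring at times $T\ge t_0>\dots>t_r$. Since $r+1>10\Delta T\ge20\log n$, the expected number of such sequences of rings is at most
$$\Delta^r\frac{(2T)^{r+1}}{(r+1)!}\le\Big(\frac{2e\Delta T}{r+1}\Big)^{r+1}\le(e/5)^{20\log n}\le n^{-12}.$$
Now sum over $v$.

(b) Let $H=B_v(r)$. Applying the log-Sobolev inequality to the indicator of a state $x$, and using that the rates are at most $1$, gives $\log(1/\pi_H(x))\le\rho/\alpha$.

Let $f_t$ be the density, with respect to $\pi_H$, of the free dynamics on $H$ started at $x$. We use the standard entropy decay argument [1]. By reversibility and the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$,
$$-\frac{d}{dt}\operatorname{Ent}(f_t)=\mathcal E(f_t,\log f_t)\ge4\,\mathcal E(\sqrt{f_t},\sqrt{f_t})\ge4\alpha\operatorname{Ent}(f_t).$$
Since $\operatorname{Ent}(f_0)=\log(1/\pi_H(x))$, Pinsker's inequality gives
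$$\|f_t\pi_H-\pi_H\|\le\sqrt{\operatorname{Ent}(f_t)/2}\le p(t)/2 .\tag{2}$$
Write $\pm$ for the two constant initial states. By monotonicity, $v$ is undecided with probability $\mathbb P(Y_t^+(v)=1)-\mathbb P(Y_t^-(v)=1)$. By (2), this is at most $p(t)$. ∎

## 4. Proof of Theorem 1

Note that every ball of radius $2r$ has at most $\rho^2$ vertices.

**Lemma 5.** *Let $A\subset\{\pm1\}^V$, $s\ge0$ and $g(y)=\mathbb P(Y_s^y\in A)$. For all $x$ and $t\ge 0$,*
$$\operatorname{Var}g(Y_t^x)\le\rho^2p(s)/4 .$$

*Proof.* Let $\omega'$ be an independent copy of $\omega$. Put $y=Y_t^x[\omega]$ and $F=\mathbf 1\{Y_s^y[\omega']\in A\}$, where the brackets indicate the randomness used. Then $\mathbb E[F\mid\omega]=g(Y_t^x)$.

Fix $\omega'$, and let $R$ be the set of sites that it leaves undecided at time $s$. The configuration $Y_s^y[\omega']$ depends on $y$ only through the spins within distance $r$ of $R$. By (1), these spins depend only on the $\omega_u$ with $u$ in
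$$S=\{u:\operatorname{dist}(u,R)\le2r\}.$$
Lemma 4(b) and a union bound give $\mathbb P(u\in S)\le\rho^2p(s)$. Apply Lemma 3. ∎

**Proof of (i).** Below, $o(1)$ denotes a quantity bounded in absolute value by a function of $n$ alone that tends to $0$. Let $s=\frac3{2\alpha}\log(\rho/\alpha)$. Since $G$ is connected, $\rho\ge\min(n,r+1)\ge\log n$, so
$$\rho^2p(s)\le\sqrt{2/\rho}=o(1).\tag{3}$$

If $r\ge n$, then $B_v(r)=G$, so (2) gives $d(s)=o(1)$ and we are done. Otherwise $n\ge r+1>20\alpha^{-1}\log n$, and Lemma 4 gives
$$d(T)\le\max_{x,y}\mathbb P(X_T^x\ne X_T^y)\le2n^{-11}+np(T)\le2n^{-11}+(10\log n)^{-1/2}=o(1).\tag{4}$$
Thus $t_x(\varepsilon)\le T$ for large $n$. We may therefore assume $s\le T$, and we have $t:=t_x(1-\varepsilon)\le T$.

Choose $A$ with $P_{t+s}(x,A)-\pi(A)=d_x(t+s)$, and let $g$ be as in Lemma 5. Let $\mu$ and $\nu$ be the laws of $Y_t^x$ and $Y_T^x$. By Lemma 4(a) and (4),
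$$\|\mu-P_t(x,\cdot)\|=o(1),\qquad\|\nu-\pi\|=o(1),\qquad\max_y|g(y)-P_s(y,A)|=o(1).$$
Hence $1-\|\mu-\nu\|\ge\varepsilon-o(1)$ and $\mu g-\nu g=d_x(t+s)+o(1)$. Lemmas 2 and 5 now give
$$\big(\varepsilon-o(1)\big)\big(d_x(t+s)+o(1)\big)^2\le\rho^2p(s).$$
By (3), $d_x(t+s)\le\varepsilon$ for $n\ge n_0(\varepsilon)$. ∎

**Proof of (ii).** Let $t=\frac18\log n\le T$, and let $\mu^\pm$ be the law of $Y_t^\pm$. Let $N(y)$ be the number of plus spins in $y$. We have $Y_t^+\ge Y_t^-$, with strict inequality at every site that has not rung. Hence
$$\mu^+N-\mu^-N\ge ne^{-2t}=n^{3/4}.$$
By (1), spins at distance more than $2r$ are independent, so $\operatorname{Var}_{\mu^\pm}N\le n\rho^2/4$. Lemma 2 gives $1-\|\mu^+-\mu^-\|\le\rho^2n^{-1/2}\le n^{-1/10}$. By Lemma 4(a),
$$2d(t)\ge1-n^{-1/10}-2n^{-11},$$
so $d(t)>1/e$ for large $n$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

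## 5. Complement: a bounded window for general spin systems

Let $\Sigma$ be a finite spin set. Suppose each site has a rate-one Poisson clock with i.i.d. marks. When $v$ rings, its spin is replaced by a function of the mark and of the spins at $v$ and its neighbors. The function may depend on $v$. This defines $X_t^x$ for all $x\in\Sigma^V$. We assume neither monotonicity nor reversibility. Put
$$m(t)=\max_v\mathbb P\big(x\mapsto X_t^x(v)\text{ is not constant}\big).$$
If $m(t)\to0$, the chain converges to a unique stationary law $\pi$.

For Glauber dynamics on boxes of $\mathbb Z^d$ with exponentially decaying $m$, [6, Theorem 5.1] gives a window $O(\log\log n)$. Applying the argument of Lemma 3 on short time intervals makes the window bounded.

**Theorem 6.** *Suppose that $m(t)\le Ce^{-ct}$ for all $t\ge0$, and $|B_v(k)|\le Ck^C$ for all $v$ and $k\ge1$. There are $C',c'>0$, depending only on $C,c,\Delta$, such that for all $x$ and $t,s\ge0$,*
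$$\big(1-d_x(t)\big)\,d_x(t+s)^2\le C'e^{-c's}.$$
*In particular, $t_x(\varepsilon)-t_x(1-\varepsilon)=O(\log(1/\varepsilon))$ for $\varepsilon<\frac12$, uniformly in $n$ and $x$.*

*Proof.* **Step 1: the support.** Let $S_t$ be the set of coordinates on which the map $x\mapsto X_t^x$ depends, and put $\delta(t)=\max_u\mathbb P(u\in S_t)$. Suppose $u\in S_t$, and trace a disagreement as in Lemma 4(a). Either $x\mapsto X_t^x(v)$ is nonconstant for some $v\in B_u(k)$, or there is a path $u,u_1,\dots,u_k$ along which $u_1,\dots,u_k$ ring in order by time $t$. Taking $k=\lfloor e^2\Delta t\rfloor+1$ gives
$$\delta(t)\le Ck^Cm(t)+(\Delta t)^k/k!\le Ck^Cm(t)+e^{-k}\le C_1e^{-c_1t},\tag{5}$$
where $C_1,c_1>0$ depend only on $C,c,\Delta$.

**Step 2: one short interval.** Fix $x$ and $A\subset\Sigma^V$. Put $F=\mathbf 1_A(X^x_{t+s})$ and $g_\theta=P_{t+s-\theta}(\cdot,A)$. Then $M_\theta=g_\theta(X^x_\theta)$ is the Doob martingale of $F$.

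Generate the rings from marked *proposals* arriving at rate $2$ at each site. Each proposal $z$ carries an independent fair sign $\xi_z$, and is performed if $\xi_z=1$. If $z$ occurs at time $\theta$, let $J_z$ be the change in $g_\theta$ that performing it would cause. Thus $M$ jumps by $J_z\mathbf 1\{\xi_z=1\}$, and $J_z$ depends neither on $\xi_z$ nor on anything later.

Let $I=(a,b]\subset(0,t]$ have length at most $\tau=1/(2\Delta)$. Then
$$Q:=\mathbb E(M_b-M_a)^2=\frac12\,\mathbb E\sum_{z\in I}J_z^2=\mathbb E\Big[F\sum_{z\in I}\xi_zJ_z\Big].$$
The first equality holds because the quadratic variation of $M$ is the sum of its squared jumps. The second follows by conditioning $F$ on the history up to and including $z$.

Let $S$ be the set of coordinates on which the evolution map from time $b$ to time $t+s$ depends. Call $z\in I$ *relevant* if there are proposals $z=z_0,z_1,\dots,z_k$ in $I$, with $k\ge0$, at increasing times and successively adjacent sites, the last of which lies in $S$. Relevance does not depend on the signs in $(0,b]$. Given the history up to and including $z$, its probability is at most
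$$\sum_{k\ge0}\frac{(2\Delta\tau)^k}{k!}\,\delta(t+s-b)=e\,\delta(t+s-b).$$

If $z$ is not relevant, flipping $\xi_z$ does not change $F$. Hence $Q=\mathbb E[FZ]$, where $Z=\sum_{z\text{ relevant}}\xi_zJ_z$. Averaging over the latest sign in each term gives $\mathbb EZ=0$ and
$$\mathbb E[Z^2]=\mathbb E\sum_{z\text{ relevant}}J_z^2\le2e\,\delta(t+s-b)\,Q .$$
Since $\operatorname{Var}F\le\frac14$, Cauchy–Schwarz yields $Q\le\frac e2\delta(t+s-b)$.

**Step 3: summation.** Partition $(0,t]$ into intervals with right endpoints $t,t-\tau,t-2\tau,\dots$. By orthogonality of martingale increments,
$$\operatorname{Var}P_s(X_t^x,A)=\operatorname{Var}M_t\le\frac e2\sum_{j\ge0}\delta(s+j\tau).$$
Letting $t\to\infty$ gives the same bound for $\operatorname{Var}_\pi P_s(\cdot,A)$. Apply Lemma 2 to $P_t(x,\cdot)$ and $\pi$, maximize over $A$, and use (5). ∎

These arguments bound the window but do not locate the cutoff. The formulas for its location in [6, §6] are a separate result, which we do not reprove.

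## Appendix: why "large enough $n$" must take $\hat\alpha$ into account

We exhibit a sequence along which the inequality of Theorem A fails if $(*)$ is omitted. Let $G$ be the $L\times L$ grid with $L$ even, so $n=L^2$. Take zero fields and $\beta_{uv}=\log n$.

*The right side is small.* A subgraph of diameter at most $\log^2n$ has $O(\log^4n)$ edges. Its Gibbs probabilities and rates are therefore within a factor $\exp(O(\log^5n))$ of those at $\beta=0$, where the log-Sobolev constant is at least $\frac12$. By Holley–Stroock perturbation [4], changing probabilities and rates by factors in $[K^{-1},K]$ changes this constant by a factor of at most $K^3$. Hence
$$16\Delta\hat\alpha^{-2}\log\rho\le\exp(O(\log^5n)).$$

*The mixing time is large.* Let $W=\sum_vx(v)$. A configuration with $W=0$ has at least $L/2$ disagreeing edges. Indeed, if there are constant rows of both signs, then every column contains such an edge; otherwise at least half the rows do. There are at most $2(2n)^k$ configurations with $k$ disagreeing edges, each of probability at most $n^{-2k}$. So $\pi(W=0)\le e^{-L}$ for large $L$.

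The stationary chain enters $\{W=0\}$ at rate at most $ne^{-L}$. Started from $\pi(\cdot\mid W>0)$, the chain thus leaves $\{W>0\}$ by time $t$ with probability at most $3nte^{-L}$. Since $\pi(W>0)\le\frac12$, we get $t_1:=t_{\rm mix}(1/4)\ge e^L/(12n)$.

*The window is large.* Let $t_0=t_{\rm mix}(3/4)$. The dynamics at time $t$ is a discrete-time chain run for $\mathrm{Po}(2nt)$ steps. The inequality $\|\mu-\nu\|^2\le1-(\sum\sqrt{\mu\nu})^2$ gives $\|\mathrm{Po}(a)-\mathrm{Po}(b)\|\le|\sqrt a-\sqrt b|$. Hence
$$\tfrac12=d(t_0)-d(t_1)\le\sqrt{2n}\,(\sqrt{t_1}-\sqrt{t_0})\le\sqrt{2n/t_1}\;(t_1-t_0).$$
So $t_1-t_0\ge e^{\sqrt n/2}/(10n)$, which exceeds $\exp(O(\log^5n))$ for all large $n$.
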